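\documentclass[10pt]{article}
\usepackage[plain]{fullpage}
\usepackage{times,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{restateA}{Theorem~\ref{thm:digons}}
\newtheorem*{restateB}{Theorem~\ref{thm:linear}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}

\newenvironment{proofclaim}{\par\noindent{\it Proof of claim}. }{\hfill$\lozenge$\par\medskip}

\newcommand{\dic}{\vec{\chi}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Brooks' Theorem for digraph redicolouring:\\ only digons matter, and distances are linear}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D$ be a digraph of order $n$. The cycle-degree of a vertex $v$ is the least number of other vertices needed to meet all directed cycles through $v$. Its maximum $\Delta_c(D)$ satisfies $\Delta_c(D)\leq\Delta_{\min}(D)\leq\Delta_{\max}(D)$. We determine the components of the $k$-dicolouring graph of $D$ for every $k\geq\Delta_c(D)+1$: one $k$-dicolouring can be transformed into another, one vertex at a time, if and only if this is possible in the undirected graph formed by the digons of $D$.

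When moreover $k\geq 4$, we show that every component has diameter at most $Cn$, where $C$ is an absolute constant. Both results hold for lists. The first one fails for $k=\Delta_{\max}(D)$, and the second one fails for $k=3$.

As consequences, we prove two conjectures and answer a question of Picasarri-Arrieta. In particular, for every oriented graph $\vec G$ of order $n$ and every $k\geq\Delta_{\min}(\vec G)+1$, any two $k$-dicolourings of $\vec G$ are at distance at most $Cn$.
\end{abstract}

\section{Introduction}

\subsection{Graph (re)colouring}

Let $G$ be a graph and let $L$ assign a finite list of colours to each vertex. An \emph{$L$-colouring} of $G$ picks for every vertex a colour from its list. It is \emph{proper} if adjacent vertices get distinct colours. The vertices of the graph $\cC(G,L)$ are the proper $L$-colourings of $G$, and two of them are adjacent when they differ on a single vertex. We write $\cC_k(G)$ when all lists equal $\{1,\dots,k\}$. An isolated vertex of $\cC(G,L)$ is a \emph{frozen} colouring.

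A graph of maximum degree $\Delta$ can be coloured greedily with $\Delta+1$ colours, and Brooks~\cite{Brooks} identified the graphs that need them all. The reconfiguration counterpart of his theorem is due to Feghali, Johnson and Paulusma.

\begin{theorem}[\cite{FJP}]\label{thm:FJP}
If $G$ is a connected graph of order $n$ and maximum degree $\Delta\geq3$, then any two non-frozen colourings are at distance $O_\Delta(n^2)$ in $\cC_{\Delta+1}(G)$.
\end{theorem}

Bousquet, Feuilloley, Heinrich and Rabie~\cite{BFHR} reduced the bound to $\Delta^{O(\Delta)}n$. With one more colour, Cambie, Cames van Batenburg and Cranston~\cite{CCC} obtained the bound $2n$. Together with van den Heuvel and Kang, they later extended Theorem~\ref{thm:FJP} to lists.

\begin{theorem}[\cite{CCCHK}]\label{thm:lists}
Let $G$ be a connected graph of order $n$ and maximum degree at least $3$, and assume that $|L(v)|\geq d(v)+1$ for every vertex $v$. Then any two non-frozen proper $L$-colourings are at distance $O(n^2)$ in $\cC(G,L)$.
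\end{theorem}

We will use Theorem~\ref{thm:lists} only for graphs with at most $15$ vertices.

\subsection{Digraph (re)dicolouring}

Our digraphs are finite and have no loops or parallel arcs. A \emph{digon} $[u,v]$ consists of the two arcs $uv$ and $vu$, and an arc lying in no digon is \emph{simple}. The \emph{digon graph} $G(D)$ of a digraph $D$ has vertex set $V(D)$ and one edge for each digon. We call $D$ \emph{oriented} if all its arcs are simple, and \emph{bidirected} if none is. We denote by $\Delta_{\max}(D)$ and $\Delta_{\min}(D)$ the largest values of $\max\{d^+(v),d^-(v)\}$ and of $\min\{d^+(v),d^-(v)\}$, respectively.

Following Neumann-Lara~\cite{NL}, an \emph{$L$-dicolouring} of $D$ is an $L$-colouring with no monochromatic directed cycle. The graph $\cD(D,L)$ is defined on the $L$-dicolourings in the same way as $\cC(G,L)$, and its walks are the \emph{redicolouring sequences}. When all lists equal $\{1,\dots,k\}$, we speak of \emph{$k$-dicolourings} and write $\cD_k(D)$. The least $k$ for which a $k$-dicolouring exists is $\dic(D)$. If $D$ is bidirected, then $\cD(D,L)=\cC(G(D),L)$.

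Brooks' Theorem extends to digraphs with $\Delta_{\max}$ in the role of $\Delta$ (see~\cite{AA}). The smaller parameter $\Delta_{\min}$ still satisfies $\dic(D)\leq\Delta_{\min}(D)+1$, but Aboulker and Aubian~\cite{AA} showed that it is NP-complete to decide whether the inequality is strict. Redicolouring was introduced by Bousquet, Havet, Nisse, Picasarri-Arrieta and Reinald~\cite{BHNPR}. At the Brooks threshold, Picasarri-Arrieta obtained the following two results.

\begin{theorem}[\cite{PA}]\label{thm:PA}
Let $D$ be a digraph of order $n$.
\begin{itemize}
\item[(i)] If $D$ is oriented, $\Delta_{\min}(D)=\Delta\geq1$ and $k\geq\Delta+1$, then $\cD_k(D)$ is connected, with diameter at most $2\Delta n$.
\item[(ii)] If $D$ is connected, $\Delta_{\max}(D)=\Delta\geq3$ and $k\geq\Delta+1$, then any two non-isolated vertices of $\cD_k(D)$ are at distance $O(\Delta^2n^2)$.
\end{itemize}
\end{theorem}

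\begin{conjecture}[\cite{PA}]\label{conj:PA}
The bound in Theorem~\ref{thm:PA}(i) can be replaced by $O(n)$, and the bound in Theorem~\ref{thm:PA}(ii) by $O(n^2)$, with constants independent of $\Delta$ and $k$.
\end{conjecture}

The same paper asks for a bound of the form $f(\Delta)n$ in~(ii). Neither part of Theorem~\ref{thm:PA} covers general digraphs with $\Delta_{\min}+1$ colours, where the NP-completeness result might suggest that no simple description exists.

We give such a description, for an even smaller parameter. The \emph{cycle-degree} $d_c(v)$, introduced by Nisse, Picasarri-Arrieta and Sau~\cite{NPS}, is the least size of a subset of $V(D)\setminus\{v\}$ that meets every directed cycle through $v$. Its maximum $\Delta_c(D)$ is at most $\Delta_{\min}(D)$, and the gap can be arbitrarily large. For instance, replacing two opposite vertices of a directed $4$-cycle by $t$ copies each gives $\Delta_c=1$ and $\Delta_{\min}=t$. It is proved in~\cite{NPS} that $\cD_k(D)$ has diameter at most $4\dic(D)n$ when $k\geq\Delta_c(D)+2$.

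Every redicolouring sequence of $D$ is a walk in $\cC(G(D),L)$. Our first result says that, from $\Delta_c+1$ colours on, this trivial necessary condition is the only one.

\begin{theorem}\label{thm:digons}
Let $D$ be a digraph and assume that $|L(v)|\geq d_c(v)+1$ for every vertex $v$. Two $L$-dicolourings lie in the same component of $\cD(D,L)$ if and only if they lie in the same component of $\cC(G(D),L)$.
\end{theorem}

A component $K$ of $G(D)$ is \emph{frozen in $\alpha$} if, for every $v\in K$, each colour of $L(v)\setminus\{\alpha(v)\}$ appears on a neighbour of $v$ in $G(D)$. Our second result bounds the distances.

\begin{theorem}\label{thm:linear}
There is an absolute constant $C$ with the following property. Let $D$ be a digraph of order $n$, assume that $|L(v)|\geq\max\{4,d_c(v)+1\}$ for every vertex $v$, and let $\alpha,\beta$ be two $L$-dicolourings. Then exactly one of the following holds:
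\begin{itemize}
\item $\alpha$ and $\beta$ differ on a component of $G(D)$ that is frozen in one of them, and no redicolouring sequence joins them, or
\item some redicolouring sequence of length at most $Cn$ joins $\alpha$ to $\beta$.
\end{itemize}
\end{theorem}

This proves both parts of Conjecture~\ref{conj:PA}, and answers the question that follows it with a constant function $f$.

\begin{corollary}\label{cor:main}
In both parts of Theorem~\ref{thm:PA}, the bound can be replaced by $Cn$ for an absolute constant $C$.
\end{corollary}

Applied to bidirected graphs, Theorem~\ref{thm:linear} also makes Theorem~\ref{thm:lists} linear for graphs of minimum degree at least $3$, which answers a question in~\cite[Section~2]{CCCHK}.

The hypotheses are sharp. The number $4$ is needed because the $3$-colourings of a path can be at quadratic distance~\cite{BJLPP}. Both theorems fail for $k=\Delta_{\max}(D)$ (Remark~\ref{rem:sharp}). There is a corresponding jump in complexity. For $k\geq\Delta_c(D)+1$, one can decide in polynomial time whether two $k$-dicolourings are joined in $\cD_k(D)$: use Theorem~\ref{thm:linear} if $k\geq4$, and Theorem~\ref{thm:digons} with~\cite{CHJ} if $k\leq3$. In contrast, this problem is PSPACE-complete for $k=2$ on digraphs of total degree at most $5$~\cite{BHNPR}, and these satisfy $\Delta_{\min}\leq k$.

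The proof makes the two dicolourings agree on one vertex at a time, at constant cost per vertex. The only expensive operation is to exchange the colours of the two ends of a digon. In Section~\ref{sec:exchange} we show that this is cheap close to a vertex with some spare room, and in Section~\ref{sec:outdegree} we create such vertices everywhere. This settles the case of bounded out-degree, to which the general case is reduced in Section~\ref{sec:cycle}.

Several ingredients come from earlier work. The count in Lemma~\ref{lem:step} is the one behind the bound $2n$ of~\cite{CCC}. Giving one colour to two neighbours of a vertex goes back to Lov\'asz's proof of Brooks' Theorem~\cite{Lovasz}. Pushing a recolourable vertex along a path, and spreading such vertices densely, are ideas from~\cite{FJP,BFHR,CCCHK}. The base case of Lemma~\ref{lem:exchange} adapts an argument of~\cite{PA}, and the auxiliary digraph of Section~\ref{sec:cycle} generalises the one used there to bound $\dic$.

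\section{Exchanging the colours of a digon}\label{sec:exchange}

In this section and the next, $H$ is a digraph of order $n$ and $L$ satisfies
\[
|L(v)|\geq d^+(v)+1\qquad\text{for every }v\in V(H).
\]
We set $G=G(H)$. A \emph{dicolouring} is an $L$-dicolouring of $H$, and a \emph{move} is one step of a redicolouring sequence. Neighbours, paths, components and distances between vertices always refer to $G$, whereas out-neighbours refer to $H$. We write $N(v)$ and $N[v]$ for the open and closed neighbourhoods of $v$ in $G$.

A vertex $v$ is \emph{tight} if $|N(v)|=|L(v)|-1$, in which case $N^+(v)=N(v)$. Otherwise it is \emph{loose}. A component is \emph{tight} if all its vertices are. No arc leaves a tight component, and every frozen component is tight.

Let $\sigma$ be a dicolouring. A colour of $L(v)$ is \emph{free} for $v$ if no out-neighbour of $v$ carries it. Every vertex has a free colour. We say that $v$ is \emph{saturated} if $\sigma(v)$ is its only free colour, and that $v$ is a \emph{sink} if $\sigma(v)$ is free for $v$. The following facts are used throughout.
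\begin{itemize}
\item[(a)] Giving a vertex a free colour produces a dicolouring.
\item[(b)] If $v$ has only one free colour, then its out-neighbours carry each of the other colours of $L(v)$ exactly once, and carry no further colour. In particular, a saturated vertex becomes unsaturated when one of its out-neighbours is recoloured.
\item[(c)] Tight vertices are sinks. An $L$-colouring that differs from $\sigma$ only on tight vertices is a dicolouring if and only if it is a proper colouring of $G$.
\item[(d)] Let $u$ be the only out-neighbour of $w$ coloured $e\in L(w)$. If $u$ is a sink and the arc $wu$ is simple, then giving $w$ the colour $e$ produces a dicolouring.
\end{itemize}
Fact (b) follows by counting. For (a), (c) and (d), note that a new monochromatic directed cycle passes through a recoloured vertex and one of its out-neighbours.

Let $[v,w]$ be a digon with $\sigma(v)=a$ and $\sigma(w)=c$. It is \emph{exchangeable} if $c\in L(v)$, $a\in L(w)$, $w$ is the only out-neighbour of $v$ coloured $c$, and $v$ is the only out-neighbour of $w$ coloured $a$. We then denote by $\sigma^{vw}$ the result of swapping the colours of $v$ and $w$. It is a dicolouring, since both vertices are sinks in it. We write $v\mapsto c$ for the move giving colour $c$ to $v$.

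\begin{lemma}\label{lem:exchange}
Let $[v,w]$ be exchangeable in $\sigma$. If $v$ or $w$ is within distance $r$ of a loose vertex, then $\sigma^{vw}$ can be reached from $\sigma$ in at most $6\cdot3^r$ moves. If $v$ or $w$ is unsaturated, then three moves suffice, whatever the distance.
\end{lemma}

\begin{proof}
Let $a=\sigma(v)$ and $c=\sigma(w)$. If, say, $v$ has a free colour $f\neq a$, then $f\neq c$, and we perform $v\mapsto f$, $w\mapsto a$, $v\mapsto c$. So assume that $v$ and $w$ are both saturated. We use induction on $r$. We may assume that $r$ is the distance from $\{v,w\}$ to the set of loose vertices, and that it is attained at $w$.

Suppose first that $r=0$. As $w$ is loose and saturated, it is the tail of a simple arc $wu$. Let $e=\sigma(u)$. By (b), $e\in L(w)\setminus\{a,c\}$ and $u$ is the only out-neighbour of $w$ coloured $e$. If $u$ is a sink, then we perform $w\mapsto e$, which is allowed by (d), followed by $v\mapsto c$ and $w\mapsto a$. Otherwise $e$ is not free for $u$, and there are two cases.
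\begin{itemize}
\item Assume that $u$ has a free colour $f$ such that $f\neq c$ or $u\notin N(v)$. We perform
\[
u\mapsto f,\quad w\mapsto e,\quad v\mapsto c,\quad w\mapsto a,\quad u\mapsto e.
\]
The first two moves use free colours, and the last one produces $\sigma^{vw}$. The third move uses a free colour unless $f=c$ and $vu$ is an arc. In that case $vu$ is simple and $u$ is a sink, so (d) applies. The fourth move uses a free colour unless $f=a$, and then (d) applies to $wu$.
\item Otherwise $u\in N(v)$, and $c$ is the only free colour of $u$. By (b), $a\in L(u)$ and $v$ is the only out-neighbour of $u$ coloured $a$. Likewise, $e\in L(v)$ and $u$ is the only out-neighbour of $v$ coloured $e$. We perform
\[
u\mapsto c,\quad v\mapsto e,\quad w\mapsto a,\quad u\mapsto a,\quad v\mapsto c,\quad u\mapsto e.
\]
As $uw$ is not an arc, the first five moves use free colours. The last one produces $\sigma^{vw}$.
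\end{itemize}

Suppose now that $r\geq1$, so that $v$ and $w$ are tight. Let $u$ be a neighbour of $w$ at distance $r-1$ from a loose vertex, and let $e=\sigma(u)$. Then $u\neq v$, and again $e\in L(w)\setminus\{a,c\}$. The induction hypothesis applies to every exchangeable digon containing $u$.
\begin{itemize}
\item Assume that $u$ is saturated. By (b), $[w,u]$ is exchangeable. After exchanging it, the colours of $(v,w,u)$ are $(a,e,c)$. If $u\notin N(v)$, then we finish with $v\mapsto c$, $w\mapsto a$, $u\mapsto e$. If $u\in N(v)$, then we exchange $[v,u]$, which gives $(c,e,a)$, and then $[w,u]$, which gives $(c,a,e)$. These digons are exchangeable because, by (b) applied in $\sigma$, each of $v,w,u$ has $a,c,e$ in its list and has no out-neighbour of one of these colours outside $\{v,w,u\}$.
\item Assume that $u$ has a free colour $f\neq e$. Then $f\neq c$. We perform $u\mapsto f$, $w\mapsto e$, $v\mapsto c$, each with a free colour. If $f\neq a$, then we finish with $w\mapsto a$, $u\mapsto e$. If $f=a$, then it remains to swap the colours of $w$ and $u$, and $u$ is now the only out-neighbour of $w$ coloured $a$. So either $[w,u]$ is exchangeable and we use induction, or $u$ has two out-neighbours coloured $e$. In the latter case $u$ has a free colour $g\neq a$ by (b), and we finish with $u\mapsto g$, $w\mapsto a$, $u\mapsto e$.
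\end{itemize}
In all cases we used at most $3\cdot6\cdot3^{r-1}$ moves.
\end{proof}

Far from the loose vertices the problem is an undirected one, and we can apply Theorem~\ref{thm:lists} locally.

\begin{lemma}\label{lem:local}
There is an absolute constant $C_0$ with the following property. Let $S$ be a set of at most $15$ tight vertices that induces a connected subgraph of $G$ of maximum degree at least $3$. Let $\sigma,\tau$ be dicolourings that agree outside $S$, each having an unsaturated vertex in $S$. Then $\tau$ can be reached from $\sigma$ in at most $C_0$ moves.
\end{lemma}

\begin{proof}
For $v\in S$, let $L'(v)=L(v)\setminus\sigma(N(v)\setminus S)$. Then $|L'(v)|\geq|N(v)\cap S|+1$. By (c), the proper $L'$-colourings of the subgraph induced by $S$ correspond exactly to the dicolourings that agree with $\sigma$ outside $S$. An unsaturated vertex can be recoloured, so the restrictions of $\sigma$ and $\tau$ are not frozen. The result follows from Theorem~\ref{thm:lists}.
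\end{proof}

\section{Redicolouring digraphs of bounded out-degree}\label{sec:outdegree}

We keep the setting of Section~\ref{sec:exchange} and prove the following.

\begin{theorem}\label{thm:outdegree}
Let $\alpha$ and $\beta$ be two dicolourings of $H$.
\begin{itemize}
\item[(i)] If they agree on every tight component, then a redicolouring sequence joins them.
\item[(ii)] If all lists have size at least $4$, and $\alpha,\beta$ agree on every component that is frozen in one of them, then a redicolouring sequence of length at most $C_1n$ joins them, where $C_1$ is an absolute constant.
\end{itemize}
\end{theorem}

Since moves are reversible, we may modify both dicolourings until they coincide. We keep the names $\alpha$ and $\beta$ for the modified dicolourings.

\begin{lemma}\label{lem:step}
Assume that $\alpha$ and $\beta$ agree on a set $A$, and let $v\notin A$. They can be made to agree on $v$, without changing any colour in $A$, by at most three moves in total and at most one exchange. The exchange, if any, concerns an exchangeable digon with both ends outside $A$.
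\end{lemma}

\begin{proof}
Let $j=|N^+(v)\setminus A|$. At least $j+1$ colours of $L(v)$ are absent from $N^+(v)\cap A$. Counting over $\alpha$ and $\beta$ together, the vertices of $N^+(v)\setminus A$ account for $2j$ occurrences of colours. Hence one of these $j+1$ colours, say $c$, occurs at most once. We give colour $c$ to $v$ in both dicolourings.

In one of them, $c$ is free for $v$ and one move suffices. Let $\sigma$ be the other one. We may assume that $\sigma(v)\neq c$ and that $v$ has exactly one out-neighbour $w$ coloured $c$, with $w\notin A$. If $w$ is unsaturated, then we recolour $w$ and perform $v\mapsto c$. If $w$ is saturated and $vw$ is simple, then $v\mapsto c$ is allowed by (d). If $w$ is saturated and $[v,w]$ is a digon, then this digon is exchangeable by (b), and we exchange it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outdegree}(i)]
Let $A$ be the union of the tight components, and add the other vertices to $A$ one by one using Lemma~\ref{lem:step}. Each exchange takes place in a component containing a loose vertex, so Lemma~\ref{lem:exchange} turns it into a sequence of moves.
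\end{proof}

To prove (ii), we must make all the exchanges cheap. A \emph{pin} is a triple $(z,X,c)$, where $X$ is a set of one or two neighbours of $z$ and $c$ belongs to the list of every vertex of $X$, such that
\begin{itemize}
\item either $|X|=1$ and $c\notin L(z)$,
\item or $X$ consists of two vertices that are not adjacent in $G$.
\end{itemize}
We call $z$ the \emph{root} of the pin. The pin is \emph{set} in a dicolouring if all the vertices of $X$ have colour $c$. In that case, the root is unsaturated by (b).

An edge whose ends have different lists supports a pin of the first kind. An induced path on three vertices with equal lists supports a pin of the second kind. Hence every induced path on three vertices supports a pin. We write $N[X]$ for the union of the sets $N[x]$, $x\in X$.

\begin{lemma}\label{lem:pin}
Assume that all lists have size at least $4$. Let $(z,X,c)$ be a pin such that all the vertices of $N[X]$ are tight. Let $\sigma$ be a dicolouring in which an unsaturated vertex is joined to $z$ by a path on at most $8$ vertices, all tight. In at most $2|N[X]|+C_0$ moves, one can reach a dicolouring in which the pin is set and which agrees with $\sigma$ outside $N[X]$.
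\end{lemma}

\begin{proof}
Suppose that some $x\in X$ has two neighbours coloured $c$, and let $y$ be one of them. By (b), $x$ is unsaturated. If $y$ is saturated, then we recolour $x$ with a free colour, which makes $y$ unsaturated. We then recolour $y$. These moves remove colour $c$ from $y$ and give it to no vertex. After at most $2|N[X]|$ such moves, we reach a dicolouring $\sigma'$ in which each vertex of $X$ has at most one neighbour coloured $c$.

In $\sigma'$, some unsaturated vertex is still joined to $z$ by a path $R$ on at most $8$ tight vertices. Indeed, if any move was made, then the last recoloured vertex lies in $N[X]$, and its previous colour is free for it.

Let $B$ be the set of neighbours of vertices of $X$ that are coloured $c$ in $\sigma'$, so that $|B|\leq2$. Define $\tau$ from $\sigma'$ by giving colour $c$ to $X$, and then giving each vertex of $B$ in turn a colour of its list that is absent from its neighbourhood. By (c), $\tau$ is a dicolouring, and $z$ is unsaturated in $\tau$. Let $S$ consist of $V(R)$, $X$, $B$ and three neighbours of one vertex of $X$. These neighbours exist because tight vertices have degree at least $3$. Lemma~\ref{lem:local} applies to $S$, $\sigma'$ and $\tau$.
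\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outdegree}(ii)]
By assumption, $\alpha$ and $\beta$ have the same frozen components and agree on their union $F$.

\begin{claim}\label{claim:pins}
After $O(n)$ moves, there is a family of pins with tight roots, all set in both $\alpha$ and $\beta$, such that every vertex outside $F$ is within distance $6$ of a root or of a loose vertex.
\end{claim}

\begin{proofclaim}
Let $K$ be a tight component that is not frozen. It is not a complete graph with equal lists, as every proper colouring of such a tight component is frozen. So $K$ contains a pin $(z,X,c)$. In each of $\alpha$ and $\beta$, while $z$ is saturated, we recolour an unsaturated vertex of $K$ closest to $z$. By (b), this creates an unsaturated vertex closer to $z$. Thus $z$ is unsaturated after at most $|K|$ moves, and we set the pin with Lemma~\ref{lem:pin}. We do this for every such component $K$.

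Let $Z$ be the set formed by the loose vertices and the roots of the pins set so far. It now meets every component outside $F$. While some vertex outside $F$ is at distance more than $6$ from $Z$, take a path $z_0z_1\dots z_7$ in which $z_i$ is at distance exactly $i$ from $Z$. The induced path $z_5z_6z_7$ supports a pin $(z,X,c)$. The set $N[X]$ is at distance at least $4$ from $Z$. Hence its vertices are tight, and recolouring them does not disturb any earlier pin.

We check the remaining hypothesis of Lemma~\ref{lem:pin} in each $\sigma\in\{\alpha,\beta\}$. The vertices $z_1,\dots,z_7$ are tight. If $z_0$ is a root, then it is tight and unsaturated, as required. If $z_0$ is loose, then we make $z_1$ unsaturated by moving only loose vertices. Observe that $z_0$ can be recoloured in at most two such moves:
\begin{itemize}
\item If $z_0$ is unsaturated, then one move suffices.
\item Otherwise $z_0$ is the tail of a simple arc $z_0u$. If $u$ is a sink, then $z_0$ can take the colour of $u$ by (d). If not, then $u$ is loose and unsaturated, and recolouring $u$ makes $z_0$ unsaturated.
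\end{itemize}
We perform these moves and stop as soon as $z_1$ is unsaturated. By (b), this happens at the latest when $z_0$ is recoloured. The earlier pins involve only tight vertices, so they remain set. We now set the new pin in $\alpha$ and in $\beta$, and add $z$ to $Z$.

The roots are pairwise at distance at least $5$, and $N[X]$ lies within distance $2$ of the root. So the sets $N[X]$ of the different pins are disjoint. There are at most $n$ pins, and the total number of moves is $O(n)$.
\end{proofclaim}

Let $A$ be the union of $F$ and of the sets $X$ of all these pins. The two dicolourings agree on $A$. We add the other vertices to $A$ one by one using Lemma~\ref{lem:step}. The pins stay set, so it remains to perform each exchange in $O(1)$ moves.

Let $[v,w]$ be exchangeable in $\sigma$, with $v,w\notin A$. If $w$ is within distance $6$ of a loose vertex, then Lemma~\ref{lem:exchange} applies. Otherwise all the vertices within distance $6$ of $w$ are tight, and one of them is a root $z$. This root is unsaturated in both $\sigma$ and $\sigma^{vw}$. Let $S$ consist of the vertices of a shortest path from $w$ to $z$, together with $v$ and two other neighbours of $w$. By Lemma~\ref{lem:local}, $\sigma^{vw}$ can be reached from $\sigma$ in at most $C_0$ moves.
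\end{proof}

\begin{remark}\label{rem:hamming}
If $H$ is oriented, then Lemma~\ref{lem:step} never calls for an exchange. Starting with the set on which $\alpha$ and $\beta$ agree, we see that their distance is at most three times the number of vertices on which they differ.
\end{remark}

\section{From the out-degree to the cycle-degree}\label{sec:cycle}

Let $D$ be a digraph of order $n$ with $|L(v)|\geq d_c(v)+1$ for every vertex $v$. For each $v$, fix a set $S(v)\subseteq V(D)\setminus\{v\}$ of size $d_c(v)$ that meets every directed cycle of $D$ through $v$. Let $H$ be the digraph on $V(D)$ in which the out-neighbourhood of $v$ is $S(v)$. The previous two sections apply to $H$, and we keep their vocabulary. In particular $G=G(H)$. Every digon of $D$ is a digon of $H$, so $G(D)$ is a subgraph of $G$.

\begin{lemma}\label{lem:transfer}
Every $L$-dicolouring of $H$ is an $L$-dicolouring of $D$. Conversely, every $L$-dicolouring of $D$ is at distance at most $n$ in $\cD(D,L)$ from an $L$-dicolouring of $H$.
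\end{lemma}

\begin{proof}
If $U$ is the vertex set of a directed cycle of $D$, then each vertex of $U$ has an out-neighbour in $U$ in the digraph $H$. So $U$ contains a directed cycle of $H$, which proves the first statement.

For the second one, consider the vertices in any order, and give each vertex $v$ a colour of $L(v)$ that is currently absent from $S(v)$. This never creates a monochromatic directed cycle of $D$. At the end, no vertex has the colour of an earlier out-neighbour in $H$, so we have a dicolouring of $H$.
\end{proof}

Thus a redicolouring sequence of $H$ is also one of $D$. However, $H$ may have obstructions that $D$ does not have. Call a tight component \emph{genuine} if all its edges are digons of $D$, in which case it is a component of $G(D)$. Otherwise call it \emph{spurious}. For each spurious component $Q$, fix an edge $v_Qw_Q$ of $Q$ that is not a digon of $D$.

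Let $W$ be the union of all tight components, and suppose that a colour $c_Q$ has been chosen for each spurious component $Q$. A dicolouring of $H$ is \emph{prepared} for these choices if, for every such $Q$, no vertex outside $W$ with an out-neighbour in $Q$ (in $H$) has colour $c_Q$. This property is not affected by changes of colours in $W$.

\begin{lemma}\label{lem:prepared}
Let $\sigma$ be an $L$-dicolouring of $H$, and let the colours $c_Q$ be arbitrary.
\begin{itemize}
\item[(i)] Some prepared $L$-dicolouring of $H$ agrees with $\sigma$ on $W$.
\item[(ii)] Assume that $\sigma$ is prepared and let $Q$ be spurious. Let $\tau$ be an $L$-colouring that agrees with $\sigma$ outside $Q$, is proper on $Q-v_Qw_Q$, and gives colour $c_Q$ to both $v_Q$ and $w_Q$. Then $\tau$ is an $L$-dicolouring of $D$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Colour the vertices outside $W$ in any order. Each of them avoids the colours of its earlier out-neighbours outside $W$, and the colour $c_Q$ whenever it has an out-neighbour in $Q$. At most one colour is forbidden per out-neighbour, so this is possible. No arc of $H$ leaves $W$, so together with $\sigma$ on $W$ we obtain a dicolouring of $H$.

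(ii) Write $v=v_Q$ and $w=w_Q$. No arc of $H$ leaves $Q$, and every arc of $H$ inside $Q$ lies in a digon. Hence $[v,w]$ is the only directed cycle of $H$ that is monochromatic in $\tau$.

Suppose that $U$ is the vertex set of a monochromatic directed cycle of $D$. From any vertex of $U$ we can follow arcs of $H$ inside $U$ indefinitely, and so we must reach $[v,w]$. Thus $U$ contains $v$ and $w$ and has colour $c_Q$. Since $[v,w]$ is not a digon of $D$, the set $U$ contains a third vertex. Following arcs from it, we find $z\in U\setminus\{v,w\}$ with an out-neighbour in $\{v,w\}$. The vertex $z$ is not in $Q$, because $\tau$ is proper on $Q-vw$. It is not in another tight component, because no arc leaves these. So $z\notin W$ and $\sigma(z)=c_Q$, although $\sigma$ is prepared. This is a contradiction.
\end{proof}

We can now prove our two main results, which we recall.

\begin{restateA}
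Let $D$ be a digraph and assume that $|L(v)|\geq d_c(v)+1$ for every vertex $v$. Two $L$-dicolourings lie in the same component of $\cD(D,L)$ if and only if they lie in the same component of $\cC(G(D),L)$.
\end{restateA}

\begin{proof}
Only the ``if'' part needs a proof. Let $\alpha,\beta$ be $L$-dicolourings of $D$ in the same component of $\cC(G(D),L)$. By Lemma~\ref{lem:transfer}, we may assume that they are dicolourings of $H$. By Theorem~\ref{thm:outdegree}(i), it suffices to make $\alpha$ agree with $\beta$ on $W$. We treat the tight components one at a time, leaving the colours of the others unchanged.

A genuine component is a component of $G(D)$. We apply to it the corresponding moves of a path from $\alpha$ to $\beta$ in $\cC(G(D),L)$. They are valid by (c).

Let $Q$ be spurious, and write $v=v_Q$ and $w=w_Q$. Each component of $Q-vw$ contains $v$ or $w$, and these two vertices are loose in the bidirected graph of $Q-vw$. By Theorem~\ref{thm:outdegree}(i), a sequence of proper $L$-colourings of $Q-vw$ leads from the restriction of $\alpha$ to that of $\beta$. We follow this sequence.

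A step between two colourings that are proper on $Q$ is valid by (c). Consider a maximal run of colourings in which $v$ and $w$ have the same colour. This colour is constant along the run, and we take it as $c_Q$. Just before the run, the current colouring is a dicolouring of $H$. By Lemma~\ref{lem:prepared}(i) and Theorem~\ref{thm:outdegree}(i), we can transform it into a prepared one with the same colours on $W$. By Lemma~\ref{lem:prepared}(ii), we can then traverse the run in $\cD(D,L)$, after which we have a dicolouring of $H$ again.
\end{proof}

\begin{restateB}
There is an absolute constant $C$ with the following property. Let $D$ be a digraph of order $n$, assume that $|L(v)|\geq\max\{4,d_c(v)+1\}$ for every vertex $v$, and let $\alpha,\beta$ be two $L$-dicolourings. Then exactly one of the following holds:
\begin{itemize}
\item $\alpha$ and $\beta$ differ on a component of $G(D)$ that is frozen in one of them, and no redicolouring sequence joins them, or
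\item some redicolouring sequence of length at most $Cn$ joins $\alpha$ to $\beta$.
\end{itemize}
\end{restateB}

\begin{proof}
A frozen component of $G(D)$ keeps its colours along any redicolouring sequence, since the first of its vertices to move would create a monochromatic digon. So assume that $\alpha$ and $\beta$ agree on every component of $G(D)$ that is frozen in one of them. As moves are reversible, this assumption is preserved by moves on either side. By Lemma~\ref{lem:transfer}, after at most $2n$ moves we may assume that $\alpha$ and $\beta$ are dicolourings of $H$.

Call a spurious component $Q$ \emph{uniform} if it is a complete graph with equal lists. These lists then have size $|Q|$. For each uniform $Q$, fix a proper $L$-colouring $\rho_Q$ of $Q$ in which the colours $\alpha(w_Q)$ and $\beta(w_Q)$ both appear on $\{v_Q,w_Q\}$.

\begin{claim}\label{claim:spurious}
From each $\sigma\in\{\alpha,\beta\}$, a path of length $O(n)$ in $\cD(D,L)$ leads to a dicolouring of $H$ that equals $\rho_Q$ on every uniform $Q$, and in which no other spurious component is frozen.
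\end{claim}

\begin{proofclaim}
Set $c_Q=\sigma(w_Q)$ for every spurious $Q$. By Lemma~\ref{lem:prepared}(i) and Theorem~\ref{thm:outdegree}(ii), after at most $C_1n$ moves we may assume that $\sigma$ is prepared, with the same colours on $W$.

We treat the frozen spurious components one after another. They include all the uniform ones. Let $Q$ be one of them, and write $v=v_Q$, $w=w_Q$, $a=\sigma(v)$ and $c=c_Q$. Every vertex of $Q$ is saturated. We start with $v\mapsto c$. In what follows, the only monochromatic edge of $Q$ is $vw$, always with colour $c$, and the final colouring of $Q$ is proper. All the moves are therefore valid by Lemma~\ref{lem:prepared}(ii) and (c).
\begin{itemize}
\item Assume that $Q$ is uniform. The $|Q|-2$ vertices other than $v$ and $w$ share the $|Q|-1$ colours other than $c$, so one colour is always unused. We give each of these vertices in turn its colour in $\rho_Q$, after moving the current holder of that colour, if any, to the unused one. Finally, the vertex of $\{v,w\}$ whose colour in $\rho_Q$ is not $c$ takes that colour.
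\item Assume that $N[v]\neq N[w]$. We perform $w\mapsto a$. Some vertex is adjacent to exactly one of $v$ and $w$, and it is now unsaturated by (b).
\item Assume that $N[v]=N[w]$ and that $Q$ is not uniform. A frozen complete component has equal lists, so $Q$ is not complete. Hence some $u\in N(v)$ satisfies $N[u]\neq N[v]$. Let $e=\sigma(u)$, and perform $u\mapsto a$ and $w\mapsto e$. By (b), the resulting colouring of $Q$ is a proper $L$-colouring. Let $t$ belong to exactly one of $N[u]$ and $N[v]$, so that $t\notin\{u,v,w\}$. If $t\in N[u]$, then $e$ is now free for $t$. If $t\in N[v]$, then $a$ is now free for $t$. In both cases $t$ is unsaturated.
\end{itemize}
Each component $Q$ takes at most $2|Q|$ moves.
\end{proofclaim}

Apply Claim~\ref{claim:spurious} to both $\alpha$ and $\beta$. A component of $G$ that is now frozen in one of them is either uniform or genuine. If it is uniform, then both dicolourings equal $\rho_Q$ on it. If it is genuine, then it is a frozen component of $G(D)$, and they agree on it by assumption. Theorem~\ref{thm:outdegree}(ii) joins them in at most $C_1n$ further moves.
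\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In case (i), $G(D)$ has no edge, so it has no frozen component. We use Theorem~\ref{thm:linear} if $k\geq4$. If $k\leq3$, then Theorem~\ref{thm:PA}(i) already gives the bound $4n$.

In case (ii), each vertex of a frozen component of $G(D)$ lies in $k-1\geq\Delta$ digons, and so it is incident to no other arc. As $D$ is connected, this component is the whole of $D$, and the dicolouring is isolated in $\cD_k(D)$. Thus Theorem~\ref{thm:linear} applies to any two non-isolated dicolourings.
\end{proof}

\begin{remark}\label{rem:sharp}
One colour fewer is not enough. Let $k\geq4$. Take a digon $[x,y]$ and four disjoint bidirected complete graphs $K^1,\dots,K^4$ of order $k$, each coloured with $1,\dots,k$. For each colour $c\geq3$, add a directed triangle on $x$ and the vertices coloured $c$ in $K^1$ and $K^2$, and another one on $y$ and the vertices coloured $c$ in $K^3$ and $K^4$. The resulting digraph $D$ has $\Delta_{\max}(D)=k$. Colouring $(x,y)$ with $(1,2)$ or with $(2,1)$ gives two isolated vertices of $\cD_k(D)$. Yet they agree on all frozen components of $G(D)$, and they are at distance $3$ in $\cC_k(G(D))$.
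\end{remark}

\begin{remark}
The only property of the directed cycles of $D$ used in this section is that those through $v$ meet $S(v)$. Hence Theorems~\ref{thm:digons} and~\ref{thm:linear} hold, with the same proofs, for list colourings without monochromatic edge of any hypergraph whose edges have size at least $2$. There, $d_c(v)$ is the least number of other vertices meeting all edges that contain $v$, and $G(D)$ is the graph formed by the edges of size $2$.
\end{remark}

\section{Further research}

We did not try to optimise the constant $C$, and our proof makes it large. For oriented graphs with $k\geq\Delta_{\max}+1$, Remark~\ref{rem:hamming} gives the constant $3$.

\begin{question}
Does $\cD_k(\vec G)$ have diameter at most $3n$ for every oriented graph $\vec G$ of order $n$ and every $k\geq\Delta_c(\vec G)+1$?
\end{question}

For $k\leq3$, Theorem~\ref{thm:digons} shows that this graph is connected, but our arguments give no linear bound.

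Mizgerd~\cite{Mizgerd} recently proved that the Glauber dynamics on the proper $k$-colourings of a graph mixes in polynomial time as soon as $k\geq\Delta+2$. Theorem~\ref{thm:linear} shows that the diameter is no obstacle to a directed version.

\begin{question}
Does the Glauber dynamics on the $k$-dicolourings of a digraph $D$ mix in polynomial time whenever $k\geq\Delta_{\max}(D)+2$? For oriented graphs, are $\Delta_{\max}(D)+1$ colours enough?
\end{question}

Finally, our method needs a degree bound at every vertex. It does not settle Cereceda's conjecture~\cite{Cereceda}, which predicts a quadratic diameter for $d$-degenerate graphs with $d+2$ colours, nor the directed version proposed in~\cite{BHNPR}.

\begin{thebibliography}{99}

\bibitem{AA} P.~Aboulker and G.~Aubian. Four proofs of the directed Brooks' Theorem. \emph{Discrete Mathematics}, 346:113193, 2023.

\bibitem{BJLPP} M.~Bonamy, M.~Johnson, I.~Lignos, V.~Patel, and D.~Paulusma. Reconfiguration graphs for vertex colourings of chordal and chordal bipartite graphs. \emph{Journal of Combinatorial Optimization}, 27:132--143, 2014.

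\bibitem{BFHR} N.~Bousquet, L.~Feuilloley, M.~Heinrich, and M.~Rabie. Short and local transformations between $(\Delta+1)$-colorings. arXiv:2203.08885.

\bibitem{BHNPR} N.~Bousquet, F.~Havet, N.~Nisse, L.~Picasarri-Arrieta, and A.~Reinald. Digraph redicolouring. \emph{European Journal of Combinatorics}, 116:103876, 2024.

\bibitem{Brooks} R.~L. Brooks. On colouring the nodes of a network. \emph{Mathematical Proceedings of the Cambridge Philosophical Society}, 37:194--197, 1941.

\bibitem{CCC} S.~Cambie, W.~Cames van Batenburg, and D.~W. Cranston. Optimally reconfiguring list and correspondence colourings. arXiv:2204.07928.

\bibitem{CCCHK} S.~Cambie, W.~Cames van Batenburg, D.~W. Cranston, J.~van den Heuvel, and R.~J. Kang. Reconfiguration of list colourings. arXiv:2505.08020.

\bibitem{Cereceda} L.~Cereceda. \emph{Mixing graph colourings}. PhD thesis, London School of Economics, 2007.

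\bibitem{CHJ} L.~Cereceda, J.~van den Heuvel, and M.~Johnson. Finding paths between 3-colorings. \emph{Journal of Graph Theory}, 67:69--82, 2011.

\bibitem{FJP} C.~Feghali, M.~Johnson, and D.~Paulusma. A reconfigurations analogue of Brooks' Theorem and its consequences. \emph{Journal of Graph Theory}, 83:340--358, 2016.

\bibitem{Lovasz} L.~Lov\'asz. Three short proofs in graph theory. \emph{Journal of Combinatorial Theory, Series B}, 19:269--271, 1975.

\bibitem{Mizgerd} C.~Mizgerd. The Glauber dynamics mixes rapidly on $(\Delta+2)$-colorings. arXiv:2612.51126.

\bibitem{NL} V.~Neumann-Lara. The dichromatic number of a digraph. \emph{Journal of Combinatorial Theory, Series B}, 33:265--270, 1982.

\bibitem{NPS} N.~Nisse, L.~Picasarri-Arrieta, and I.~Sau. Redicolouring digraphs: directed treewidth and cycle-degeneracy. arXiv:2307.06700.

\bibitem{PA} L.~Picasarri-Arrieta. Strengthening the Directed Brooks' Theorem for oriented graphs and consequences on digraph redicolouring. \emph{Journal of Graph Theory}, 106:5--22, 2024.

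\end{thebibliography}

\end{document}
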